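\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}

\title[Potentials of quadratic growth: a short proof]{A short proof of global
wellposedness for energy-critical NLS with potentials of quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jao showed that the energy-critical nonlinear Schr\"odinger equation with a
smooth potential of quadratic growth is globally wellposed in the energy space,
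provided that solutions of the equation without potential scatter. We give a
short proof of this theorem, for both signs of the nonlinearity and all
$d \ge 3$. A solution with large spacetime norm contains many bubbles of
concentration, and we count these by taking weak limits. The proof uses no
induction on energy, profile decomposition, or stability theory. Of Fujiwara's
description of the linear propagator it needs only the dispersive estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $d \ge 3$ and $\mu = \pm 1$. This note concerns the Cauchy problem
\begin{equation}\label{eq:nls}
i\partial_t u = Hu + F(u), \quad u(0) = u_0 \in \Sigma, \qquad
H = -\tfrac12 \Delta + V, \quad F(u) = \mu |u|^{\frac{4}{d-2}} u,
\end{equation}
for a smooth real potential $V$ on $\R^d$ such that
\begin{equation}\label{eq:V}
\partial^\alpha V \in L^\infty \ \text{ whenever } |\alpha| \ge 2,
\qquad V(x) \ge \delta |x|^2 \ \text{ for some } \delta > 0.
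\end{equation}
Here $\Sigma$ is the space with norm
$\|f\|_\Sigma^2 = \|\nabla f\|_2^2 + \|xf\|_2^2$. It is the natural domain of
the energy
\[
E(f) = E_\Delta(f) + \int_{\R^d} V|f|^2\,dx, \qquad
E_\Delta(f) = \int_{\R^d} \tfrac12 |\nabla f|^2
+ \mu \tfrac{d-2}{d} |f|^{\frac{2d}{d-2}}\,dx.
\]
A \emph{solution} on an interval $I$ is a function in $C(I;\Sigma)$ obeying
Duhamel's formula, and we measure its size by
\[
S_I(u) = \int_I \int_{\R^d} |u|^{\frac{2(d+2)}{d-2}}\,dx\,dt.
\]

At small scales \eqref{eq:nls} degenerates to the scale-invariant equation
\begin{equation}\label{eq:free}
i\partial_t v = -\tfrac12 \Delta v + F(v), \qquad v(0) = \phi \in \dot H^1(\R^d),
\end{equation}
whose solutions are defined in the same way, with $\dot H^1$ in place of
$\Sigma$. For $\mu = -1$ it has the static solution
$W(x) = (1 + \frac{2|x|^2}{d(d-2)})^{-\frac{d-2}{2}}$. The hypothesis of the
main theorem is the following qualitative part of the scattering conjecture
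for \eqref{eq:free}.

\begin{conjecture}\label{conj:free}
Let $\phi \in \dot H^1(\R^d)$. If $\mu = -1$, suppose that
$E_\Delta(\phi) < E_\Delta(W)$ and $\|\nabla \phi\|_2 < \|\nabla W\|_2$. Then
\eqref{eq:free} has a global solution $v$ with $S_\R(v) < \infty$.
\end{conjecture}

For $\mu = 1$ this was proved in \cite{Bourgain,CKSTT,RV,Visan}. For $\mu = -1$,
after the radial theorem of Kenig and Merle \cite{KM}, it was proved by Killip
and Visan \cite{KV} for $d \ge 5$ and by Dodson \cite{Dodson} for $d = 4$. The
remaining case $d = 3$ is the main result of a recent preprint of Su and Zhao
\cite{SZ}.

Killip, Visan, and Zhang \cite{KVZ} solved the defocusing problem
\eqref{eq:nls} for $V = \frac12|x|^2$ and radial data. Jao removed the symmetry
assumption and included the focusing sign \cite{Jao1}, and then treated all
potentials satisfying \eqref{eq:V} \cite{Jao2}. Our purpose is to reprove the
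main theorem of the latter paper.

\begin{thm}[Jao]\label{thm:main}
Assume Conjecture~\ref{conj:free} for the given $d$ and $\mu$. Let $E_0 > 0$,
and let $u_0 \in \Sigma$ have $E(u_0) \le E_0$. If $\mu = -1$, suppose that
$E_0 < E_\Delta(W)$ and $\|\nabla u_0\|_2 \le \|\nabla W\|_2$. Then
\eqref{eq:nls} has a unique global solution, and for every compact interval $I$
\begin{equation}\label{eq:main}
S_I(u) \le C(E_0)\,(1 + |I|).
\end{equation}
\end{thm}

When $\mu = 1$, Sobolev embedding turns \eqref{eq:main} into a bound of the form
$C(|I|, \|u_0\|_\Sigma)$, as stated in \cite{Jao2}. When $\mu = -1$, the
constant has to be read as depending on the energy level, as it does in
\cite[Section~6]{Jao2}. It cannot stay bounded as $E_0 \uparrow E_\Delta(W)$;
see Remark~\ref{rmk:threshold}.

The proof in \cite{Jao1,Jao2} is an induction on energy. It builds a
Littlewood--Paley theory and a linear profile decomposition for $H$, attaches an
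approximate nonlinear solution to each profile, and reassembles these by local
smoothing and a stability theorem. For general $V$ it also uses the calculus of
Fourier integral operators. We need none of these tools, because we only take
weak limits of solutions that we already have.

Suppose that solutions $u_n$ as in the theorem accumulate spacetime norm $n$ in
time $o(1)$. We cut their time intervals into $n$ pieces on which $S_I = 1$, and
argue in three steps.
\begin{itemize}
\item \textbf{Each piece contains a bubble}, that is, a parabolic box on which
$u_n$ concentrates. We sort the bubbles into classes, two being equivalent if
they remain comparable in size and position as $n \to \infty$.

\item \textbf{Each class is finite.} Rescaled around a bubble, $u_n$ converges
weakly to a solution of \eqref{eq:free}. Every bubble of the class accounts for
a fixed amount of the spacetime norm of this solution, which is finite.

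\item \textbf{There are finitely many classes.} By the dispersive estimate, the
nonlinearity at much earlier times does not contribute to the weak limit. The
limit must therefore be fed by the linear wave $e^{-itH}\nabla u_n(0)$, and each
class accounts for a fixed amount of the Strichartz norm of that wave.
\end{itemize}
Since the number of pieces tends to infinity, this is a contradiction.

Several of the ingredients have a history. Cutting time into intervals, finding a
bubble in each, and propagating it by local conservation of mass are ideas of
Bourgain \cite{Bourgain}, developed further in \cite{Tao,KVZ}. Those papers also
use a linear wave to limit the number of exceptional intervals. Orthogonality of
frames comes from Bahouri--G\'erard \cite{BG} and Keraani \cite{Keraani}, where
it is used to deduce uniform bounds from qualitative ones. Closest in method is
Kwak's work on the torus \cite{Kwak}. He replaces perturbation theory by weak
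limits of rescaled nonlinear solutions and studies their scattering behavior in
a weak sense, and our Proposition~\ref{prop:limit} is of the same kind. He
concludes by a triple weak limit rather than by orthogonality. What we add is
the two-level count above, together with an elementary way of locating the
bubbles.

\subsection*{Outline of paper}
Section~\ref{sec:prelim} collects linear estimates. The dispersive and
Strichartz estimates stated there are the only results we quote, apart from
classical facts of real and functional analysis. Section~\ref{sec:local} proves
the standard local theory, and experts may skip it. Bubbles are found in
Section~\ref{sec:conc}, their limits are studied in Section~\ref{sec:limit}, and
they are counted in Section~\ref{sec:count}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic estimates}

Implicit constants may depend on $d$ and $V$, and other dependence is shown by
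subscripts. We put $\langle x \rangle = (1+|x|^2)^{1/2}$ and
\[
p = \tfrac{4}{d-2}, \qquad r = \tfrac{2(d+2)}{d}, \qquad
2^* = \tfrac{2d}{d-2}, \qquad q = \tfrac{2(d+2)}{d-2}.
\]
Thus $2 < r < 2^* < q = 2(p+1)$ and $\frac{1}{r'} = \frac pq + \frac1r$. The
symbol $\|\cdot\|_r$ denotes a norm on $\R^d$, while $L^r(I)$ stands for
$L^r(I \times \R^d)$. Write
\[
Df = (f, xf, \nabla f).
\]
By Heisenberg's inequality and \eqref{eq:V},
$\|f\|_\Sigma \sim \|Df\|_2 \sim \|H^{1/2}f\|_2$. Hence $e^{-itH}$ is a strongly
continuous group on $\Sigma$ and on its dual, where Duhamel integrals are taken.

The Gagliardo--Nirenberg inequality
$\|f\|_q^q \lesssim \|f\|_{2^*}^{q-r} \|\nabla f\|_r^r$ and Sobolev embedding give
\begin{equation}\label{eq:GN}
S_I(u) = \|u\|_{L^q(I)}^q \lesssim
\|\nabla u\|_{L^\infty_t L^2_x}^{q-r} \|\nabla u\|_{L^r(I)}^r.
\end{equation}
The ordinary chain rule and H\"older's inequality give
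\begin{equation}\label{eq:F}
\|F(u)\|_{L^2(I)}^2 = S_I(u), \qquad
\|DF(u)\|_{L^{r'}(I)} \lesssim \|u\|_{L^q(I)}^p \|Du\|_{L^r(I)},
\end{equation}
and the last estimate also holds with $\nabla$ in place of $D$.

\subsection{The linear equation}

\begin{thm}[Dispersive estimate, Fujiwara \cite{Fuj1,Fuj2}]\label{thm:disp}
Let $V$ be smooth and real, with $\partial^\alpha V \in L^\infty$ for
$|\alpha| \ge 2$. There is $\delta_0 \in (0,1]$ such that
$\|e^{-itH}f\|_\infty \lesssim |t|^{-d/2}\|f\|_1$ for $0 < |t| \le \delta_0$.
\end{thm}

Interpolating with the conservation of the $L^2$ norm, we obtain
\begin{equation}\label{eq:disp}
\|e^{-itH}f\|_r^r \lesssim t^{-2} \|f\|_{r'}^r, \qquad 0 < |t| \le \delta_0.
\end{equation}
On $I \times \R^d$ define
\[
X(I) = L^\infty_t L^2_x \cap L^r_{t,x} \cap L^2_t L^{2^*}_x, \qquad
N(I) = L^1_t L^2_x + L^{r'}_{t,x} + L^2_t L^{\frac{2d}{d+2}}_x.
\]
The theorem of Keel and Tao converts Theorem~\ref{thm:disp} into the following.

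\begin{lma}[Strichartz \cite{KT}]\label{lma:str}
Let $t_0 \in I$, $|I| \le \delta_0$, $f \in L^2$, and $G \in N(I)$. Then
\begin{equation}\label{eq:duhamel}
u(t) = e^{-i(t-t_0)H} f - i\int_{t_0}^t e^{-i(t-s)H} G(s)\,ds
\end{equation}
belongs to $C(I;L^2)$, and $\|u\|_{X(I)} \lesssim \|f\|_2 + \|G\|_{N(I)}$. For
$V = 0$ this holds on every interval, and the integral may start from $-\infty$.
\end{lma}

A function in $C(I;L^2)$ which solves $(i\partial_t - H)u = G$ in distributions
is given by \eqref{eq:duhamel}, because $C_c^\infty$ is a core for $H$
\cite[Theorem~X.28]{RS}. When $V = 0$ the same is true of weakly continuous
$\dot H^1$-valued functions, as one sees by testing against Schwartz solutions.

To estimate derivatives we commute $D$ through the equation, as in
\cite{Carles}.

\begin{lma}\label{lma:weighted}
After decreasing $\delta_0$, the following holds for $|I| \le \delta_0$. If
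$f \in \Sigma$ and $DG \in L^{r'}(I)$, then the function \eqref{eq:duhamel}
belongs to $C(I;\Sigma)$ and satisfies
\begin{gather}
\|Du\|_{X(I)} \lesssim \|f\|_\Sigma + \|DG\|_{L^{r'}(I)}, \label{eq:weighted}\\
\nabla u(t) = e^{-i(t-t_0)H}\nabla f
- i\int_{t_0}^t e^{-i(t-s)H} [\nabla G + u\nabla V](s)\,ds. \label{eq:grad}
\end{gather}
\end{lma}

\begin{proof}
By density we may take $G \in C_c^\infty$, so that $u \in C(I;\Sigma)$. In
distributions,
\[
(i\partial_t - H)Du = DG + (0, \nabla u, u\nabla V).
\]
Since $|\nabla V| \lesssim \langle x\rangle$, the last term has $L^1_tL^2_x$ norm
$O(|I|\,\|Du\|_{L^\infty_t L^2_x})$. This gives \eqref{eq:grad}. It also gives
\eqref{eq:weighted}, on applying Lemma~\ref{lma:str} and absorbing that term.
\end{proof}

\section{Local theory}\label{sec:local}

The arguments of this section are standard; compare \cite{CW,Cazenave}, and
\cite{KM} for energy trapping.

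\begin{lma}[Uniqueness]\label{lma:unique}
Two solutions of \eqref{eq:nls} on an interval that agree at one time are equal.
The same holds for \eqref{eq:free}.
\end{lma}

\begin{proof}
It suffices to treat a short compact interval $I$ about a time at which the
solutions $u, \tilde u$ agree. Both lie in $C_t L^{2^*}_x$, so
$F(u) - F(\tilde u) \in C_t L_x^{2d/(d+2)}$, and $z = u - \tilde u$ lies in $X(I)$
by Lemma~\ref{lma:str}. Put $m = |u|^p + |\tilde u|^p \in C_t L^{d/2}_x$. As
$|F(u) - F(\tilde u)| \lesssim m|z|$, for each $R > 0$ we have
\[
\|z\|_{X(I)} \lesssim
\|m\one_{m > R}\|_{L^\infty_t L^{d/2}_x} \|z\|_{L^2_t L^{2^*}_x}
+ R|I|\,\|z\|_{L^\infty_t L^2_x}.
\]
The functions $m(t)$ form a compact subset of $L^{d/2}$, so the first coefficient
is small for large $R$. Shortening $I$ then forces $z = 0$.
\end{proof}

\begin{prop}[Local wellposedness]\label{prop:lwp}
Each $u_0 \in \Sigma$ generates a unique maximal solution $u$ of \eqref{eq:nls}.
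Its lifespan is open, and it has the following properties.
\begin{enumerate}
\item On compact intervals $I$, we have $u \in L^q(I)$ and $Du \in L^r(I)$.
\item If $|I| \le \delta_0$, $\sup_I \|u(t)\|_\Sigma \le A$, and $S_I(u) \le L$,
then $\|Du\|_{L^r(I)} \lesssim_{A,L} 1$.
\item If $u$ is bounded in $\Sigma$, and $S_I(u) < \infty$ for every bounded
subinterval $I$ of its lifespan, then $u$ is global.
\item $E(u(t))$ is constant.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z = e^{-itH}u_0$. Given $\eps \in (0,1)$, choose an interval $I$ about $0$
with $|I| \le \delta_0$ and $\|Dz\|_{L^r(I)} \le \eps$. The set
\[
\{u : \|D(u-z)\|_{L^\infty_t L^2_x} + \|D(u-z)\|_{L^r(I)} \le \eps\}
\]
is complete in the metric of $L^r(I)$. By \eqref{eq:GN} its elements satisfy
$\|u\|_{L^q(I)} \lesssim_{u_0} \eps^{r/q}$. Hence the map
$\Phi u = z - i\int_0^t e^{-i(t-s)H}F(u)\,ds$ obeys
\[
\|D(\Phi u - z)\|_{X(I)} \lesssim_{u_0} \eps^{1 + pr/q}, \qquad
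\|\Phi u - \Phi\tilde u\|_{L^r(I)} \lesssim_{u_0}
\eps^{pr/q}\|u - \tilde u\|_{L^r(I)},
\]
and is a contraction of this set for small $\eps$. The fixed point is in
$C(I;\Sigma)$ by Lemma~\ref{lma:weighted}. With Lemma~\ref{lma:unique}, this
yields the maximal solution and (1).

For (2), split $I$ into $O(1+L)$ intervals on which the $L^q$ norm of $u$ is a
small constant. On each of them \eqref{eq:weighted} and \eqref{eq:F} give
$\|Du\|_{L^r} \lesssim A$.

For (3), suppose the lifespan has a finite endpoint. By (2) and \eqref{eq:F},
$DF(u) \in L^{r'}$ up to that endpoint. By Lemma~\ref{lma:weighted}, $u(t)$ has a
limit in $\Sigma$ there, so $u$ can be continued.

For (4), let $u_\eps$ and $G_\eps$ be the mollifications \emph{in time} of $u$
and $F(u)$. On a compact subinterval $I$ of the lifespan,
$u_\eps \in C^1(I;\Sigma)$ and $i\partial_t u_\eps = Hu_\eps + G_\eps$, with all
three terms in $C(I;L^2)$. Setting $R_\eps = F(u_\eps) - G_\eps$, we find
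\[
\tfrac{d}{dt}E(u_\eps)
= 2\operatorname{Re}\langle Hu_\eps + F(u_\eps), \partial_t u_\eps\rangle
= 2\operatorname{Re}\langle R_\eps, \partial_t u_\eps\rangle .
\]
Use the equation again, integrate by parts, and recall that
$V \lesssim \langle x\rangle^2$. This gives
\[
\int_I |\tfrac{d}{dt}E(u_\eps)|\,dt \lesssim
\|DR_\eps\|_{L^{r'}(I)}\|Du_\eps\|_{L^r(I)}
+ \|R_\eps\|_{L^2(I)}\|G_\eps\|_{L^2(I)}.
\]
By (1), $u_\eps \to u$ in $L^q(I)$ and $Du_\eps \to Du$ in $L^r(I)$. Since $F$ is
$C^1$ with $|F'(\zeta)| \lesssim |\zeta|^p$, both $F(u_\eps)$ and $G_\eps$ converge
to $F(u)$ in the norm $\|D\cdot\|_{L^{r'}(I)} + \|\cdot\|_{L^2(I)}$. So the right
side tends to zero, while $E(u_\eps(t)) \to E(u(t))$ for each $t$.
\end{proof}

Fix $E_0$ as in Theorem~\ref{thm:main}, and let $\mathcal E \subset \Sigma$ be the
set of initial data allowed there.

\begin{lma}[Energy trapping]\label{lma:trap}
The set $\mathcal E$ is bounded in $\Sigma$, and a solution of \eqref{eq:nls}
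that starts in $\mathcal E$ stays there. If $f_n \in \mathcal E$ and
$\phi_n = \lambda_n^{(d-2)/2} f_n(x_n + \lambda_n\,\cdot) \weakto \phi$ in
$\dot H^1$, then $\phi$ satisfies the hypotheses of Conjecture~\ref{conj:free}.
\end{lma}

\begin{proof}
For $\mu = 1$ this is immediate from energy conservation, so let $\mu = -1$. The
equation for $W$ gives $\|W\|_{2^*}^{2^*} = \frac12\|\nabla W\|_2^2$, whence
$E_\Delta(W) = \frac1d\|\nabla W\|_2^2$. Moreover $W$ maximizes
$\|f\|_{2^*}/\|\nabla f\|_2$ \cite{Aubin,Talenti}. Therefore
\begin{equation}\label{eq:coercive}
\|\nabla f\|_2 \le \|\nabla W\|_2 \quad\Longrightarrow\quad
\|f\|_{2^*}^{2^*} \le \tfrac12\|\nabla f\|_2^2 \quad\Longrightarrow\quad
E_\Delta(f) \ge \tfrac1d\|\nabla f\|_2^2.
\end{equation}
Each $f \in \mathcal E$ thus obeys
$\frac1d\|\nabla f\|_2^2 + \delta\|xf\|_2^2 \le E_0$, and in particular
$\|\nabla f\|_2^2 \le dE_0 < \|\nabla W\|_2^2$. Boundedness follows, and so does
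invariance, by energy conservation and continuity.

The functions $\phi_n$ satisfy $\|\nabla\phi_n\|_2^2 \le dE_0$ and
$E_\Delta(\phi_n) \le E_0$. By weak convergence,
\[
\|\nabla\phi\|_2^2 + \|\nabla(\phi_n - \phi)\|_2^2
= \|\nabla\phi_n\|_2^2 + o(1).
\]
So $\|\nabla\phi\|_2 < \|\nabla W\|_2$, and \eqref{eq:coercive} gives
$E_\Delta(\phi_n - \phi) \ge 0$ for large $n$. Along a subsequence
$\phi_n \to \phi$ almost everywhere, and the Brezis--Lieb lemma \cite{BL} yields
$E_\Delta(\phi) = E_\Delta(\phi_n) - E_\Delta(\phi_n - \phi) + o(1)$. Hence
$E_\Delta(\phi) \le E_0$.
\end{proof}

\section{Concentration}\label{sec:conc}

Let $\mathcal G$ be the group of maps
\[
g(t,x) = (t_g + \lambda_g^2 t,\; x_g + \lambda_g x), \qquad
(t_g, x_g, \lambda_g) \in \R \times \R^d \times (0,\infty).
\]
If $u$ solves \eqref{eq:nls}, then
\[
u^g(t,x) = \lambda_g^{\frac{d-2}{2}} e^{it\lambda_g^2 V(x_g)}\, u(g(t,x))
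\]
solves the same equation with $V$ replaced by
\[
V_g(x) = \lambda_g^2\,[V(x_g + \lambda_g x) - V(x_g)].
\]
This rescaling preserves the $L^q_{t,x}$ norm of $u$, and the $L^\infty_tL^2_x$
and $L^r_{t,x}$ norms of $\nabla u$.

\subsection{Bubbles and frames}

In the next proposition we read off the scale of the bubble from $\|u(t)\|_q$ at
a well-chosen time. Finding its position is then a subcritical problem, which
the cube decomposition of Lieb \cite{Lieb} and Lions \cite{Lions} solves.

\begin{prop}[Existence of bubbles]\label{prop:bubble}
For each $A > 0$ there is a box $Q = (-\sigma,\sigma) \times (-1,1)^d$ with the
following property. Let $u$ solve \eqref{eq:nls} on a compact interval $I$, with
$|I| \le \delta_0$, $\sup_I\|u(t)\|_\Sigma \le A$, and $S_I(u) = 1$. Then some
$g \in \mathcal G$ satisfies
\begin{equation}\label{eq:bubble}
g(Q) \subset I \times \R^d, \qquad \iint_Q |u^g|^2\,dx\,dt \gtrsim_A 1, \qquad
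\lambda_g\langle x_g\rangle \lesssim_A 1.
\end{equation}
\end{prop}

We call any $g$ satisfying \eqref{eq:bubble}, with these constants, a
\emph{bubble for $u$ in $I$}.

\begin{proof}
By Proposition~\ref{prop:lwp}(2), $\|\nabla u\|_{L^r(I)}^r \le M$ for some
$M = M(A)$. There is a time $t_0 \in I$ at which
\[
\frac{1}{2|I|} + \frac{\|\nabla u(t_0)\|_r^r}{2M} \le \|u(t_0)\|_q^q < \infty,
\]
because the left side has integral at most $1$ over $I$, while $S_I(u) = 1$.
Define $\lambda$ by $\lambda^{-2} = \|u(t_0)\|_q^q$, and put
$f(x) = \lambda^{(d-2)/2}u(t_0,\lambda x)$. Then
\[
\lambda^2 \le 2|I|, \qquad \|f\|_q = 1, \qquad \|\nabla f\|_r^r \le 2M, \qquad
\|f\|_{2^*} \lesssim A.
\]

Tile $\R^d$ by unit cubes $\Omega$. Since $\frac1r - \frac1d < \frac1q$, Sobolev
embedding provides $\tilde q > q$ with
\[
\|f\|_{L^q(\Omega)} \le \|f\|_{L^{\tilde q}(\Omega)} \lesssim
\|\nabla f\|_{L^r(\Omega)} + \|f\|_{L^{2^*}(\Omega)}.
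\]
As $r < 2^*$, it follows that
$\sum_\Omega \|f\|_{L^{\tilde q}(\Omega)}^{2^*} \lesssim_A 1$. Consequently
\[
1 = \sum_\Omega \|f\|_{L^q(\Omega)}^q \lesssim_A
\sup_\Omega \|f\|_{L^q(\Omega)}^{q - 2^*}.
\]
So on some cube, with center $y$, we have $\|f\|_{L^q(\Omega)} \gtrsim_A 1$ and
$\|f\|_{L^{\tilde q}(\Omega)} \lesssim_A 1$. H\"older's inequality then gives
$\|f\|_{L^2(\Omega)} \gtrsim_A 1$.

Let $w$ be the rescaling of $u$ with parameters $(t_0, \lambda y, \lambda)$. Take
$\chi \in C_c^\infty((-1,1)^d)$ with $0 \le \chi \le 1$ and $\chi = 1$ on
$[-\frac12,\frac12]^d$. Neither the potential nor the nonlinearity enters the
local conservation law for the mass, so
\[
\Bigl|\frac{d}{dt}\int \chi|w|^2\,dx\Bigr|
= \Bigl|\int \nabla\chi \cdot \operatorname{Im}(\bar w\nabla w)\,dx\Bigr|
\le \|\nabla\chi\|_d\,\|w\|_{2^*}\|\nabla w\|_2 \lesssim A^2.
\]
Thus there is $\sigma = \sigma(A) \le \frac18$ such that
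$\int\chi|w(t)|^2\,dx \gtrsim_A 1$ whenever $|t| \le 2\sigma$ and $w(t)$ is
defined. The time interval of $w$ contains $0$ and has length
$|I|\lambda^{-2} \ge \frac12$, so it contains $[0,2\sigma]$ or $[-2\sigma,0]$.
Accordingly, the map $g$ with parameters
$(t_0 \pm \sigma\lambda^2, \lambda y, \lambda)$ has the first two properties in
\eqref{eq:bubble}.

Finally $\lambda \lesssim 1$, so $\langle x\rangle \sim \langle x_g\rangle$ on
$g(Q)$. Hence
\[
\lambda^4\langle x_g\rangle^2 \lesssim_A
\iint_{g(Q)} \langle x\rangle^2|u|^2\,dx\,dt \lesssim \lambda^2 A^2,
\]
which is the third property.
\end{proof}

\begin{define}
A \emph{frame} is a sequence $(g_n)$ in $\mathcal G$, and $(t_n,x_n,\lambda_n)$
denotes its parameters. Frames $(g_n)$ and $(\tilde g_n)$ are \emph{equivalent}
if $g_n^{-1}\tilde g_n$ converges in $\mathcal G$. They are \emph{orthogonal} if
$g_n^{-1}\tilde g_n$ eventually leaves every compact subset of $\mathcal G$.
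\end{define}

The first notion is an equivalence relation, and any two frames become
equivalent or orthogonal along a subsequence. Orthogonal frames see essentially
disjoint parts of spacetime:

\begin{lma}[Decoupling]\label{lma:decouple}
Let $(g_n^1),\dots,(g_n^m)$ be pairwise orthogonal frames, and let $h_n$ be
bounded in $L^r(\R^{1+d})$. Suppose that
$|\ell_n^j| \le (\lambda_n^j)^{d/2}|h_n \circ g_n^j|$ and
$\ell_n^j \weakto \ell^j$ in $L^r(\R^{1+d})$. Then
\[
\sum_{j=1}^m \|\ell^j\|_{L^r}^r \le \sup_n \|h_n\|_{L^r}^r.
\]
\end{lma}

\begin{proof}
We may assume that all ratios $\lambda_n^k/\lambda_n^j$ converge in $[0,\infty]$.
Write $k \prec j$ if the limit is $0$. For a ball $K \subset \R^{1+d}$, put
\[
K_n^j = K \setminus \bigcup_{k \prec j} (g_n^j)^{-1}g_n^k(K).
\]
Then $|K \setminus K_n^j| \to 0$, so $\one_{K_n^j}\ell_n^j \weakto \one_K\ell^j$.

For large $n$ the sets $g_n^j(K_n^j)$ are pairwise disjoint. Indeed, if
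$k \prec j$ or $j \prec k$, this holds by construction. Otherwise the two scales
are comparable, so the translation part of $(g_n^j)^{-1}g_n^k$ tends to infinity,
and already $g_n^j(K) \cap g_n^k(K) = \emptyset$. By weak lower semicontinuity
and a change of variables (note that $dr/2 = d+2$),
\[
\sum_j \iint_K |\ell^j|^r \le \liminf_{n} \sum_j \iint_{g_n^j(K_n^j)} |h_n|^r
\le \sup_n \|h_n\|_{L^r}^r .
\]
Now let $K$ exhaust $\R^{1+d}$.
\end{proof}

\subsection{Convergence of linear propagators}

Given a frame, write $V_n = V_{g_n}$ and $H_n = -\frac12\Delta + V_n$. By scaling,
\eqref{eq:disp} and Lemma~\ref{lma:str} hold for $H_n$, with the same constants,
for times up to $\delta_0\lambda_n^{-2}$. The tail bound in the next proof plays
the role of the extinction lemma of \cite{IP}.

\begin{lma}\label{lma:propagator}
Suppose that $\lambda_n \to 0$ and that $\lambda_n\langle x_n\rangle$ is bounded.
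Let $0 \le s_n \le \delta_0\lambda_n^{-2}$, with
$s_n \to s_\infty \in [0,\infty]$. Then for every $\psi \in C_c^\infty(\R^d)$,
\[
\one_{(0,s_n)}(s)\,e^{isH_n}\psi \to \one_{(0,s_\infty)}(s)\,e^{-is\Delta/2}\psi
\quad\text{strongly in } L^r(\R^{1+d}).
\]
\end{lma}

\begin{proof}
Taylor's formula gives
$|V_n(x)| \lesssim \lambda_n^3\langle x_n\rangle|x| + \lambda_n^4|x|^2
= O(\lambda_n^2\langle x\rangle^2)$. Since $e^{-is\Delta/2}\psi$ is Schwartz,
Duhamel's formula and Lemma~\ref{lma:str} show that for fixed $T$
\[
\|e^{isH_n}\psi - e^{-is\Delta/2}\psi\|_{L^r([0,T])} \lesssim
\int_0^T \|V_n e^{-is\Delta/2}\psi\|_2\,ds \to 0.
\]
By \eqref{eq:disp}, the times $s > T$ contribute $O_\psi(T^{-1})$ to the $r$th
power of the norm of either function in the statement, uniformly in $n$.
\end{proof}

\section{The scaling limit at a bubble}\label{sec:limit}

This section contains the main step. Let $u_n$ be solutions of \eqref{eq:nls} on
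$[0,T_n]$ such that
\begin{equation}\label{eq:setting}
\delta_0 \ge T_n \to 0, \qquad \sup_{n,t}\|u_n(t)\|_\Sigma \le A, \qquad
L := \sup_n S_{[0,T_n]}(u_n) < \infty,
\end{equation}
and let $g_n$ be a bubble for $u_n$ in $[0,T_n]$. On the rescaled time interval
$[a_n,b_n]$ define
\[
w_n = u_n^{g_n}, \qquad \ell_n(t) = e^{-i(t-a_n)H_n}\nabla w_n(a_n),
\]
and extend both by zero to all other times. Up to a phase, $\ell_n$ is a
rescaled piece of a linear wave that does not depend on the frame:
\begin{equation}\label{eq:h}
|\ell_n| \le \lambda_n^{d/2}|h_n \circ g_n|, \qquad
h_n(t) := \one_{[0,\delta_0]}(t)\,e^{-itH}\nabla u_n(0), \qquad
\|h_n\|_{L^r} \lesssim A.
\end{equation}

\begin{prop}\label{prop:limit}
Suppose that $w_n(0) \weakto v(0)$ in $\dot H^1$, where $v$ is a global solution
of \eqref{eq:free}. Then along a subsequence:
\begin{enumerate}
\item $[a_n,b_n]$ converges to an interval $J$, and $w_n \to \one_J v$ in
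$L^2_{\mathrm{loc}}(\R^{1+d})$;
\item $\ell_n \weakto \ell$ in $L^r(\R^{1+d})$, where
$\|\ell\|_{L^r} \gtrsim_A 1$.
\end{enumerate}
\end{prop}

It is essential that the lower bound in (2) is independent of $L$. The finiteness
of $L$ serves only to justify passing to the limit.

\begin{proof}
By \eqref{eq:bubble}, $(-\sigma,\sigma) \subset [a_n,b_n]$. In particular
$2\sigma\lambda_n^2 \le T_n$, so $\lambda_n \to 0$. Thus
Lemma~\ref{lma:propagator} applies, and $V_n \to 0$ locally uniformly. We may
assume that $a_n \to a \in [-\infty,-\sigma]$ and
$b_n \to b \in [\sigma,\infty]$, and we set $J = (a,b)$. By
Proposition~\ref{prop:lwp}(2) and \eqref{eq:F},
\begin{equation}\label{eq:bounds}
\|w_n\|_{L^q} + \|\nabla w_n\|_{L^r} + \|F(w_n)\|_{L^2}
+ \|\nabla F(w_n)\|_{L^{r'}} \lesssim_{A,L} 1,
\end{equation}
with all norms over $\R^{1+d}$.

\emph{Step 1: the limit of $w_n$.}
For each ball $B \subset \R^d$, the functions $w_n(t)$ are bounded in $H^1(B)$.
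By the equation, $\partial_t w_n(t)$ is bounded in $H^{-1}(B)$ for
$t \in (a_n,b_n)$. The theorems of Rellich and Arzel\`a--Ascoli give a
subsequence converging in $L^2(B)$ for every $B$, locally uniformly in $t \in J$.
The limit $w$ is weakly continuous in $\dot H^1$, with $w(0) = v(0)$ and
$\|\nabla w(t)\|_2 \le A$.

Extend $w$ by zero outside $J$. By bounded convergence $w_n \to w$ in
$L^2_{\mathrm{loc}}(\R^{1+d})$, and we may assume convergence almost everywhere.
So $w$ inherits the bounds \eqref{eq:bounds}, and
\begin{equation}\label{eq:weakF}
F(w_n) \weakto F(w) \ \text{ in } L^2(\R^{1+d}), \qquad
\nabla F(w_n) \weakto \nabla F(w) \ \text{ in } L^{r'}(\R^{1+d}).
\end{equation}
Hence $w$ solves \eqref{eq:free} on $J$ in distributions, and therefore obeys
Duhamel's formula. As $\nabla F(w) \in L^{r'}$, Lemma~\ref{lma:str} shows that
$w \in C(J;\dot H^1)$. By Lemma~\ref{lma:unique}, $w = v$ on $J$. This proves (1).

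\emph{Step 2: the limit of $\ell_n$.}
Apply \eqref{eq:grad} to $u_n$ with $t_0 = 0$. The term $u_n\nabla V$ has
$L^1_tL^2_x$ norm $O(AT_n)$, so its contribution tends to zero in
$L^\infty_tL^2_x$. Rescale, and pair with $\psi \in C_c^\infty(\R^d;\mathbf C^d)$.
For each fixed $t \in J$ we get
\[
\langle \ell_n(t),\psi\rangle = \langle\nabla w_n(t),\psi\rangle
+ i\int_{a_n}^t \bigl\langle \nabla F(w_n(s)),\, e^{i(t-s)H_n}\psi\bigr\rangle\,ds
+ o(1).
\]
In the integral, the first factor converges weakly in $L^{r'}(\R^{1+d})$ by
\eqref{eq:weakF}. The second, cut off to $a_n < s < t$, converges strongly in
$L^r(\R^{1+d})$ by Lemma~\ref{lma:propagator} with
$s_n = t - a_n \le \delta_0\lambda_n^{-2}$. Since $\|\ell_n(t)\|_2 \le A$, we
conclude that $\ell_n(t)$ converges weakly in $L^2$ to
\begin{equation}\label{eq:ell}
\ell(t) := \nabla w(t) + i\int_a^t e^{i(t-s)\Delta/2}\,\nabla F(w(s))\,ds.
\end{equation}
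Set $\ell = 0$ outside $J$. By bounded convergence, $\ell_n \to \ell$ in
distributions on $\R^{1+d}$, and hence weakly in $L^r$ by \eqref{eq:h}.

\emph{Step 3: the lower bound.}
By \eqref{eq:ell}, Lemma~\ref{lma:str} with $V = 0$, and \eqref{eq:F}, there is
$C_0 = C_0(d)$ such that on every initial segment $J' = (a,b')$ of $J$,
\[
\|\nabla w\|_{L^r(J')} \le \|\ell\|_{L^r}
+ C_0\|w\|_{L^q(J')}^p\|\nabla w\|_{L^r(J')}.
\]
All of these norms are finite. By \eqref{eq:bubble} and Step~1,
$\iint_Q|w|^2 \gtrsim_A 1$, so $\|w\|_{L^q(J)} \ge c_0$ for some
$c_0 = c_0(A) > 0$. We can therefore choose $b'$ so that
\[
\|w\|_{L^q(J')} = \eps := \min\{c_0, (2C_0)^{-1/p}\}.
\]
Then, by \eqref{eq:GN},
$\|\ell\|_{L^r} \ge \frac12\|\nabla w\|_{L^r(J')} \gtrsim_A \eps^{q/r}$. This
proves (2).
\end{proof}

\section{A counting argument for blowup sequences}\label{sec:count}

\begin{prop}\label{prop:short}
Assume Conjecture~\ref{conj:free}. There is an integer $n = n(E_0) \ge 1$ such
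that $S_I(u) < n$ for every solution $u : I \to \mathcal E$ of \eqref{eq:nls} on
a compact interval of length at most $\delta_0/n$.
\end{prop}

\begin{proof}
Suppose not, and let $A$ bound $\mathcal E$ in $\Sigma$. After time translations,
for each $n$ there are a solution $u_n$ with values in $\mathcal E$ and times
\[
0 = \tau_n^0 < \tau_n^1 < \dots < \tau_n^n \le \delta_0/n
\quad\text{such that}\quad S_{[\tau_n^{j-1},\tau_n^j]}(u_n) = 1
\quad (1 \le j \le n).
\]
Proposition~\ref{prop:bubble} gives a bubble $g_n^j$ for $u_n$ in
$[\tau_n^{j-1},\tau_n^j]$. So for every $j \ge 1$ we have a frame
$(g_n^j)_{n \ge j}$, and for fixed $n$ the open boxes $g_n^j(Q)$ are pairwise
disjoint. Write $w_n^j = u_n^{g_n^j}$.

Pass to a diagonal subsequence along which any two of these frames are
equivalent or orthogonal, and each $w_n^j(0)$ converges weakly in $\dot H^1$. By
Lemma~\ref{lma:trap} and Conjecture~\ref{conj:free}, the weak limit is the initial
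value of a global solution $v^j$ of \eqref{eq:free} with $S_\R(v^j) < \infty$.
For any fixed $L \ge j$, Proposition~\ref{prop:limit} applies to the $j$th frame
with $T_n = \tau_n^L$. Equivalence of frames divides the positive integers into
classes.

\emph{Each class is finite.}
Fix $j$, and let $\mathcal C$ be a finite subset of its class containing $j$.
Apply Proposition~\ref{prop:limit}(1) to the $j$th frame with
$L = \max\mathcal C$. For $k \in \mathcal C$, the maps
$\gamma_n^k = (g_n^j)^{-1}g_n^k$ converge to some $\gamma^k \in \mathcal G$, with
scale $\kappa_k \in (0,\infty)$. The open boxes $\gamma^k(Q)$ are pairwise
disjoint, because the boxes $\gamma_n^k(Q)$ are. A change of variables gives
\[
\iint_{\gamma_n^k(Q)} |w_n^j|^2
= \Bigl(\frac{\lambda_n^k}{\lambda_n^j}\Bigr)^4 \iint_Q |w_n^k|^2 .
\]
Let $n \to \infty$, and use \eqref{eq:bubble} and H\"older's inequality:
\[
\kappa_k^4 \lesssim_A \iint_{\gamma^k(Q)} |v^j|^2 \lesssim
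\kappa_k^4 \Bigl(\iint_{\gamma^k(Q)} |v^j|^q\Bigr)^{2/q}.
\]
Thus $\iint_{\gamma^k(Q)}|v^j|^q \gtrsim_A 1$ for each $k \in \mathcal C$. Summing,
we obtain $\#\mathcal C \lesssim_A S_\R(v^j)$, a bound independent of
$\mathcal C$.

\emph{There are finitely many classes.}
Take indices from $m$ different classes, so that their frames are pairwise
orthogonal. Apply Proposition~\ref{prop:limit}(2) to each in turn. Along a common
subsequence we obtain weak limits $\ell^1,\dots,\ell^m$, each with $L^r$ norm
$\gtrsim_A 1$. By \eqref{eq:h} and Lemma~\ref{lma:decouple},
\[
m \lesssim_A \sum_{i=1}^m \|\ell^i\|_{L^r}^r \le \sup_n\|h_n\|_{L^r}^r
\lesssim A^r.
\]

We have written the positive integers as a finite union of finite sets, which is
absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be the maximal solution with data $u_0$. By Lemma~\ref{lma:trap} it stays
in $\mathcal E$, and so is bounded in $\Sigma$. Let $n$ be as in
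Proposition~\ref{prop:short}. Cutting a compact subinterval $I$ of the lifespan
into pieces of length at most $\delta_0/n$, we get
\[
S_I(u) \le n\,(1 + n|I|/\delta_0).
\]
By monotone convergence the same holds on every bounded subinterval. So $u$ is
global by Proposition~\ref{prop:lwp}(3), and it satisfies \eqref{eq:main}.
Uniqueness is Lemma~\ref{lma:unique}.
\end{proof}

\begin{rmk}\label{rmk:threshold}
For $\mu = -1$ no bound holds uniformly up to the threshold. Approximating
$(1-\frac1n)W$, choose $\phi_n \in C_c^\infty$ with $\phi_n \to W$ in $\dot H^1$,
$E_\Delta(\phi_n) < E_\Delta(W)$, and $\|\nabla\phi_n\|_2 < \|\nabla W\|_2$. Let
$u_n$ be the solution equal to $\lambda_n^{-(d-2)/2}\phi_n(\cdot/\lambda_n)$ at
time $\lambda_n$, where $\lambda_n \to 0$ so fast that $E(u_n) < E_\Delta(W)$.
These solutions are global by Theorem~\ref{thm:main}, and uniformly bounded in
$\Sigma$ by \eqref{eq:coercive}.

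Suppose $S_{[0,2\lambda_n]}(u_n)$ were bounded. Step~1 of
Proposition~\ref{prop:limit} does not use the lower bound in \eqref{eq:bubble},
so it would apply to the frame $(\lambda_n,0,\lambda_n)$, with $J = \R$ and
$v = W$. It would give $S_\R(W) < \infty$, which is false for a nonzero static
solution.
\end{rmk}

\end{document}
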